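\documentclass[amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\title{Saturation of an Optical Cavity with a Single Atom as a Mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For weak light, a two-level atom facing a distant mirror forms a Fabry-P\'erot cavity. We determine, up to constant factors, the power circulating in this cavity near resonance for every probe power, finesse and atom-mirror distance. In a long cavity of high finesse, the linear response survives to powers that exceed the saturable-mirror estimate by the square root of the finesse. Beyond this point the circulating power grows as the fifth root of the input power, instead of the cube root, and the transmissivity falls with exponent $-2/5$. The reason is that the trapped photons avoid each other as in a Tonks-Girardeau gas. These laws are proved as upper and lower bounds on the full multimode dynamics.
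\end{abstract}
\maketitle

Light and a single atom can interact strongly without a resonator. A dipole reflects a suitably focused beam completely \cite{Koc94,Zum08}, and a faraway mirror changes the way an atom radiates \cite{Esc01,Dor02}. H\'etet \emph{et al.} combined these effects by operating a trapped ion as one end of a Fabry-P\'erot cavity \cite{Het11}. They showed that quantum electrodynamics (QED) reproduces the classical cavity formula when the excitation is weak and retardation is negligible. Superconducting circuits have since reached nearly complete mode matching \cite{Hoi15} and long delays \cite{And19,Fer21}, and Mollow spectra with delayed feedback have been recorded \cite{Che26}. How much light such a cavity can hold is a many-body problem, because the atom reflects photons one at a time while a long cavity contains many. Analytical results exist for negligible delay \cite{Kos12}, for weak driving or small solid angle \cite{Dor02}, for one or a few photons \cite{Tuf13,Fan15,Cal19}, and for undriven bound states \cite{Gio26}. Finite power, strong feedback and long delay together have been treated numerically \cite{Gri15,Pic16,Ask22,Vod24}, and by a mean-field approximation that matches the numerics in part of the parameter space \cite{Vod24}.

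In this Letter, we derive the response of the atom-mirror cavity with no restriction on the photon number, the aperture or the delay. We locate the power at which the Fabry-P\'erot description fails, and we find the law that replaces it. Our upper and lower bounds agree up to constants, so the exponents are exact. As a by-product, we obtain a limit on how well one atom can reflect any state of light.

We consider the set-up of Ref.~\cite{Het11}. A resonant probe of photon flux $\Phi$ enters through a mirror with amplitude coefficients $r$ and $t$ and is focused on a two-level atom at rest. The lens collects a fraction $\epsilon\le1/2$ of the emission, which returns after a time $\tau$ with a phase $\phi_L$. We measure rates in units of the dipole decay rate $\gamma$, so that the free-space population decay rate is $2$, and we define
\begin{equation}
\kappa=2\epsilon re^{i\phi_L},\qquad \delta=1-|\kappa|,\qquad \Omega=t\sqrt{2\epsilon\Phi}.
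\end{equation}
Here $\delta$ is the round-trip loss, and the finesse is about $\pi/\delta$ when $\delta$ is small. Let $m=\langle\sigma\rangle$ be the stationary dipole and $p=\langle\sigma^\dagger\sigma\rangle$ the excited population. The flux that the atom sends to the mirror is $2\epsilon p$, so $p$ measures the circulating power. A linear mirror of amplitude reflectivity $2\epsilon$ would give $m_{\rm FP}=\Omega/(1-\kappa)$, $p_{\rm FP}=|m_{\rm FP}|^2$, and the transmissivity of Ref.~\cite{Het11},
\begin{equation}\label{FP}
T_{\rm FP}=\Big|\frac{t(1-2\epsilon)}{1-2\epsilon re^{i\phi_L}}\Big|^2 .
\end{equation}

The simplest way to include saturation is to let a classical field $\alpha=\kappa m+\Omega$ drive the atom. On resonance, the Bloch equations then give
\begin{equation}\label{MF}
\Omega=\alpha\,\frac{\delta+2\alpha^2}{1+2\alpha^2},\qquad p=\frac{\alpha^2}{1+2\alpha^2}.
\end{equation}
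For small $\delta$, this model leaves the linear regime at $p\sim\delta$ and continues with $p\propto\Phi^{1/3}$. One might expect it to hold in a long cavity, where the atom forgets its state before the light returns.

The QED result is different. We fix any $\Lambda\ge1$ and assume $|1-\kappa|\le\Lambda\delta$. The cavity is then within a fixed number of linewidths of resonance, and $\Lambda=1$ is exact resonance. We write $F\lesssim G$ if $F\le CG$ with $C$ depending only on $\Lambda$, and $F\asymp G$ if also $G\lesssim F$. Three statements are proved in the supplementary material.

(i) \emph{For all delays, losses and powers,}
\begin{equation}\label{main}
p\asymp\min\Big\{1,\;p_{\rm FP},\;\frac{1}{1+\tau}+\Omega^{2/5}\Big\}.
\end{equation}

(ii) \emph{The Fabry-P\'erot regime ends at the population}
\begin{equation}\label{ps}
p_s=\frac1{1+\tau}+\sqrt\delta .
\end{equation}
\emph{With $x=p_{\rm FP}/p_s$, both $|m/m_{\rm FP}-1|$ and $|p/p_{\rm FP}-1|$ are $\lesssim\sqrt x$ for $x\le1$, whereas $p/p_{\rm FP}\lesssim x^{-4/5}$ for $x\ge1$.}

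(iii) \emph{There is a constant $C_0(\Lambda)$ such that, for $\tau\ge C_0/\sqrt\delta$ and $\Omega\le1$, the transmissivity is}
\begin{equation}\label{Tlaw}
T\asymp\frac{t^2p}{\Omega^2}\Big[(1-2\epsilon)^2+p\,(p+\sqrt\delta)\Big].
\end{equation}

A long cavity thus stays linear up to $p\asymp\sqrt\delta$. In the range $\delta^{5/4}\le\Omega\le1$ it obeys
\begin{equation}\label{power}
p\asymp\Omega^{2/5}\propto\Phi^{1/5},\qquad T\asymp t^2\Omega^{-4/5}\propto\Phi^{-2/5}.
\end{equation}
At $\Omega=\delta^{5/4}$, Eq.~(\ref{MF}) underestimates the circulating power by a factor of order $\delta^{-1/3}$, however long the delay. The second term in Eq.~(\ref{Tlaw}) is missing from Eq.~(\ref{FP}). It overtakes the first at $p\asymp(1-2\epsilon)^2/\sqrt\delta$, so at high finesse the transmitted power departs from the linear theory well before the circulating power does.

We now examine why the saturable-mirror picture fails. The exact transmissivity is
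\begin{equation}\label{Texact}
T=\frac{t^2}{\Omega^2}\big[(1-2\epsilon)^2p+K\big],
\end{equation}
where $K=\langle\dot\sigma^\dagger\dot\sigma\rangle$ is the second moment of the fluorescence spectrum. If we regard the emitted photons as particles on the time axis, $p$ is their density and $K$ is their kinetic energy density. The atom never emits two photons together, so these particles are impenetrable. Girardeau's mapping to fermions \cite{Gir60} then gives
\begin{equation}\label{TG}
K\ge\frac{\pi^2}{3}\Big(p-\frac1\tau\Big)_+^3 ,
\end{equation}
where $(\cdot)_+$ is the positive part. A weak probe supplies at most about $2\Omega\sqrt p$ photons per unit time. Comparing this with the loss $p^3$ yields $p\lesssim\Omega^{2/5}$ in a long cavity. The harder step is to show that the driven cavity does reach this limit. We do so by following a nearly empty stretch of the field through one round trip.

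The same argument applies to the atom without the dielectric mirror. For $\epsilon=1/2$ and \emph{any} state of light incident from one side, the mean transmitted and reflected fluxes satisfy, with $\gamma$ restored,
\begin{equation}\label{univ}
\Phi_T\ge\frac{\pi^2}{3}\,\frac{\Phi_R^3}{\gamma^2}.
\end{equation}
The constant is optimal, and pulses in the Tonks-Girardeau state approach it at low flux. A weak coherent beam leaks much more, $\Phi_T\simeq2\Phi_R^2/\gamma$. In the saturated cavity, repeated reflection therefore prepares light whose leakage is within a constant factor of the minimum. Fermionization is known to suppress losses in cold gases \cite{Sya08,Dur09} and in nonlinear optical media \cite{Kif10}. It also appears in driven cavity arrays \cite{Car09} and in the subradiant states of atomic chains \cite{Ase17,Zha19}. Here one atom suffices to produce it, and it fixes the stationary response at any photon number.

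These results bear on the use of the system as a memory or a switch \cite{Het11,Wan12}. At high finesse, the number of excitations held at the onset of saturation is of order $(1+\tau)p_s=1+(1+\tau)\sqrt\delta$. The device is thus nonlinear at the single-photon level only if $\gamma\tau$ does not greatly exceed the square root of the finesse. A longer cavity is instead a source of strongly correlated light. Under the conditions of (iii), the number $N$ of fluorescence photons counted in a time $\ell\le\tau$ obeys
\begin{equation}\label{anti}
\frac{\langle N(N-1)\rangle}{\langle N\rangle^2}\le\frac{2K\ell}{\pi^2p^2}\lesssim\ell\,(p+\sqrt\delta).
\end{equation}
Antibunching then lasts for a time of order $1/(p+\sqrt\delta)$, which can be much longer than the atomic lifetime. Observing Eq.~(\ref{power}) requires $\delta\ll1$ and $\gamma\tau\gg1$, which points to circuits rather than to the ion apparatus of Ref.~\cite{Het11}.

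In conclusion, we have extended the theory of the single-atom cavity from weak excitation and short distances to all powers and delays. The Fabry-P\'erot description of the circulating field holds up to the population in Eq.~(\ref{ps}). Above it, the response of a long cavity is set by the mutual exclusion of photons. The proofs assume an atom at rest without dephasing. They fix the exponents and the crossover scales, but not the numerical prefactors in Eqs.~(\ref{main}) and (\ref{Tlaw}), which remain open.

\section*{Supplementary materials}

\subsection{Quantum electrodynamics model}

We use the standard rotating-wave and white-noise description \cite{Gar85,Hud84} and keep the delay exactly. Time is denoted by $s$. The Heisenberg state $\Psi$ has the atom in its ground state and the field in vacuum, and the probe is switched on at $s=0$. We write $n=\sigma^\dagger\sigma$, $\sigma_z=2n-1$, $\mu=2\epsilon$ and $\eta=1-|\kappa|^2$, so that $\delta\le\eta\le2\delta$.

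The atom decays at rate $\mu$ into each of the two cones along the optical axis, and at rate $2-2\mu$ sideways. We split the side channel into equal halves and superpose each half with one cone, with weight $\sqrt\mu$ for the cone and $\sqrt{1-\mu}$ for the side mode. This gives two channels of unit coupling, and the orthogonal superpositions decouple from the atom. Let $c$ be the output of the channel directed at the mirror, and $-a$ the input of the other one. For $s>\tau$,
\begin{eqnarray}
c&=&\xi_1+\sigma,\nonumber\\
a(s)&=&\kappa c(s-\tau)+\Omega+\sqrt\eta\,\xi_2(s),\label{model}\\
\dot\sigma&=&-\sigma+\sigma_z(\xi_1-a),\nonumber
\end{eqnarray}
where the vacuum inputs $\xi_{1,2}$ annihilate $\Psi$. The finite aperture therefore acts as a loss in the loop, which we place at the mirror. With $B=\sigma-a$ and $\sigma_z\sigma=-\sigma$, we find
\begin{equation}\label{eom}
c\Psi=\sigma\Psi,\qquad \dot\sigma\Psi=\sigma_zB\Psi .
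\end{equation}
The field transmitted to the detector acts on $\Psi$ as $\sqrt\mu\,\sigma-a/\sqrt\mu=[B-(1-\mu)\sigma]/\sqrt\mu$.

We do not need to assume that a steady state exists. Unless stated otherwise, expectation values and squared norms are averaged over a time $\mathcal T$, and $\mathcal T\to\infty$ along any sequence for which $m$ and $p$ converge. All estimates can be made at finite $\mathcal T$, where time shifts and total derivatives contribute $O(1/\mathcal T)$. In a steady state these averages are the stationary values.

Equation (\ref{eom}) gives $K=\|\dot\sigma\Psi\|^2=\|B\Psi\|^2$. The derivative of $\|\sigma\Psi\|^2$ is $-2\,{\rm Re}\langle\sigma^\dagger B\rangle$ and has zero average. This proves Eq.~(\ref{Texact}), and also
\begin{equation}\label{flux}
p+K=\|a\Psi\|^2=|\kappa|^2p+2\Omega\,{\rm Re}(\kappa m)+\Omega^2 .
\end{equation}
It follows that
\begin{equation}\label{basic}
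K\le2\Omega\sqrt p+\Omega^2,\qquad \delta\sqrt p\le\Omega,\qquad p\le\Lambda^2p_{\rm FP}.
\end{equation}
The departure from the linear theory is measured by
\begin{equation}
\Delta=\Omega-(1-\kappa)m=\Omega\Big(1-\frac{m}{m_{\rm FP}}\Big)=-\langle B\rangle .
\end{equation}
With $V=p-|m|^2$, Eq.~(\ref{flux}) can be rewritten as
\begin{equation}\label{var}
K+\eta V=2\,{\rm Re}(m^*\Delta)+|\Delta|^2 .
\end{equation}
Finally, $\langle\dot\sigma\rangle=0$ gives both $\langle B\rangle=2\langle nB\rangle$ and $\Omega(1-2p)=m+\kappa\langle\sigma_z(s)\sigma(s-\tau)\rangle$. Hence
\begin{equation}\label{triv}
|\Delta|\le2\sqrt{pK},\qquad \Omega\,|1-2p|\le2\sqrt p .
\end{equation}
For $p\le1/4$ we therefore have
\begin{equation}\label{small}
\Omega\le4\sqrt p,\quad K\le6\Omega\sqrt p,\quad \|a\Psi\|^2\le25p .
\end{equation}

\subsection{The role of photon exclusion}

Consider the light emitted during an interval $J$ of length $\ell\le\tau$, at first without time averaging. None of it returns to the atom within $J$. The operators $c(s)$, $s\in J$, are thus free-field operators, and $c(s)$ commutes with $\sigma(s')$ for $s<s'$ in $J$. We expand $\Psi$ in the photon number $N$ of this field. The amplitudes $\psi_N(s_1,\dots,s_N)$ are symmetric and take values in the Hilbert space of all other degrees of freedom. By Eq.~(\ref{eom}) they belong to the Sobolev space $H^1$, with
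\begin{equation}
\sum_N\int_{J^N}\|\nabla\psi_N\|^2=\int_J\|\dot\sigma(s)\Psi\|^2ds .
\end{equation}
For $s<s'$ we have
\begin{equation}
c(s)c(s')\Psi=c(s)\sigma(s')\Psi=\sigma(s')\sigma(s)\Psi .
\end{equation}
This vector tends to zero as $s'\to s$, because $\sigma(s)$ is strongly continuous and $\sigma^2=0$. Thus $\psi_N$ vanishes whenever two arguments coincide.

Multiplying $\psi_N$ by $\prod_{i<j}{\rm sgn}(s_i-s_j)$ now gives an antisymmetric $H^1$ function with the same norm and kinetic energy \cite{Gir60}. As in the local exclusion bounds of Refs.~\cite{Dys67,Lun13}, this energy is at least that of $N$ fermions in the lowest Neumann modes of $J$, namely $(\pi/\ell)^2\sum_{j=0}^{N-1}j^2$. The sum is bounded below by $(N-1)_+^3/3$ and by $N(N-1)/2$. We average over the position of $J$ and use $\langle N\rangle=p\ell$. Jensen's inequality then gives
\begin{equation}\label{excl}
K\ge\frac{\pi^2}{3}\Big(p-\frac1\ell\Big)_+^3,\qquad \langle N(N-1)\rangle\le\frac{2K\ell^3}{\pi^2}.
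\end{equation}
This proves Eq.~(\ref{TG}) and the first inequality in Eq.~(\ref{anti}).

Without the mirror, the argument holds for every $\ell$ and every input $a$ of locally finite photon number. For $\mu=1$ we have $\Phi_R=p$ and $\Phi_T=K$, so $\ell\to\infty$ gives Eq.~(\ref{univ}).

To see that its constant is optimal, send a train of adjacent pulses of length $L$. Each holds $N$ photons, with a wave function equal to the modulus of the Slater determinant of the lowest $N$ Dirichlet modes. The incident flux is $N/L$, and $\|\dot a\Psi\|^2=\pi^2L^{-3}\sum_{j=1}^Nj^2$. From Eq.~(\ref{eom}), $(\dot B+B)\Psi=-(\dot a+2na)\Psi$, so that
\begin{equation}
\sqrt K\le\|\dot a\Psi\|+2\|\sigma a\Psi\| .
\end{equation}
Integrating the atomic equation on the vector $a(s)\Psi$ gives
\begin{equation}
\|\sigma(s)a(s)\Psi\|\le\int_0^se^{-s'}\|a(s-s')a(s)\Psi\|\,ds' .
\end{equation}
The wave function is Lipschitz and vanishes at coincidences and at the pulse edges. The norm in the integrand is therefore at most $C_Ns'/L^2$, and $\|\sigma a\Psi\|$ is negligible against $\|\dot a\Psi\|$ for large $L$. Since $p=N/L-K$, taking $L\to\infty$ and then $N\to\infty$ gives $K/p^3\to\pi^2/3$.

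\subsection{Round trip of a nearly empty region}

We next derive an upper bound on $|\Delta|$. The delay line has an outgoing leg that carries $c$ and a return leg that carries $a$. At time $s$, the field $y=c(s-\tau/2)$ hits the mirror and $z=a(s+\tau/2)$ leaves it, with $z\Psi=(\kappa y+\Omega)\Psi$.

Let $I(s)$ be a region of the line that moves with the light, and $|I|$ its duration. We describe it by three functions of time with values $0$ or $1$. We set $u=1$ while light in $I$ is arriving at the atom, $v=1$ while newly emitted light is being added to $I$, and $w=1$ while light in $I$ is crossing the mirror. Let $\Pi$ project on the vacuum in $I$, let $A$ be the integral of the field over $I$, and put $R=\Pi e^{\lambda A}$. For an atomic operator $M(s)$ and $G=RM$, we have, before time averaging,
\begin{eqnarray}
\frac{d\langle G\rangle}{ds}&=&\langle R(\dot M+2\sigma^\dagger M\sigma-nM-Mn)\rangle\nonumber\\
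&+&\langle R[M,\sigma^\dagger]a\rangle+\langle a^\dagger R[\sigma,M]\rangle\nonumber\\
&+&v\big(\lambda\langle G\sigma\rangle-\langle\sigma^\dagger G\sigma\rangle\big)\nonumber\\
&-&u\big(\lambda\langle Ga\rangle-\langle a^\dagger Ga\rangle\big)\nonumber\\
&+&w\big(\lambda\langle G(z-y)\rangle+\langle y^\dagger Gy\rangle-\langle z^\dagger Gz\rangle\big).\quad\label{ito}
\end{eqnarray}

To verify this, consider a time interval shorter than $\tau/2$. Suppose that at its start the bra and the ket contain coherent states of the line, with amplitudes $f'$ and $f$. The matrix element of $R$ is their overlap times $\exp\int_I(\lambda f-f'^*f)$, and the $u$ and $w$ terms come from the change of this exponent. The atom is driven by c-numbers, and the first two lines are its master equation. The $v$ term comes from the newly emitted time bin. This bin holds a photon with amplitude $\sigma\sqrt{ds}$, and $R$ acts on it as $|0\rangle\langle0|+\lambda\sqrt{ds}\,|0\rangle\langle1|$ instead of the identity. The operator $G$ is bounded, and at most one field operator acts on each side of it. The integrated identity is therefore continuous in the norm $\|(N_{\rm line}+1)^{1/2}\Psi\|$. It extends by linearity from coherent states to every state with a finite mean photon number in the line, which includes ours.

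We now give the atom a weight $q(s)\in[0,1]$ in the region by choosing
\begin{equation}
M=1-qn+\lambda q\sigma,\qquad \dot q=u-v .
\end{equation}
Then $G=P+\lambda X+O(\lambda^2)$, with
\begin{equation}
P=\Pi(1-qn),\qquad X=\Pi A(1-qn)+q\Pi\sigma .
\end{equation}
We substitute $a=\sigma-B$ in Eq.~(\ref{ito}) and use
\begin{gather*}
M\sigma=\sigma,\quad \sigma^\dagger M=\sigma^\dagger+\lambda qn,\quad [\sigma,M]=-q\sigma,\\
[M,\sigma^\dagger]=-q\sigma^\dagger+\lambda q(1-2n).
\end{gather*}
In the first four lines, the terms without $B$ add up to $R\,[\dot M+(u-v)(n-\lambda\sigma)]=0$. What remains at first order in $\lambda$ is
\begin{eqnarray}
\frac{d\langle X\rangle}{ds}&=&(u-q)\langle\Pi SB-\sigma^\dagger\Pi AB-B^\dagger\Pi A\sigma\rangle\nonumber\\
&+&u\langle B^\dagger XB\rangle\nonumber\\
&+&w\langle P(z-y)+y^\dagger Xy-z^\dagger Xz\rangle,\label{transport}
\end{eqnarray}
where $S=1-2(1-u)n$.

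We use this identity for two regions, labelled by $\theta$. In both, $\ell=|I|+q$ is constant.

The \emph{whole cavity} ($\theta=0$) has $u=v=w=q=1$ and $\ell=1+\tau$. The time average of the left side of Eq.~(\ref{transport}) vanishes.

A \emph{window} ($\theta=1$) starts as the light emitted during the last $\ell$ units of time, with $1\le\ell\le\tau/2$ and $q=0$. It crosses the mirror and then arrives at the atom. We take $v(s)=u(s-1)$, so that $q(s)=\int_{s-1}^su$. After a time $\tau+1$, the region is again the light emitted during the last $\ell$ units, and $q=0$. We integrate Eq.~(\ref{transport}) over this round trip and average over its starting time. The left side then vanishes. Over the round trip,
\begin{equation}
\int u=\int w=\ell,\quad\int(u-q)=0,\quad\int|u-q|=1 .
\end{equation}

We estimate the right side for $p\le1/4$. Let $Q\ge0$ be defined by $Q^2=1-P=(1-\Pi)+q\Pi n\le1$. Since $1-\Pi$ is at most the photon number in $I$, Eq.~(\ref{small}) gives $\|Q\Psi\|^2\lesssim p\ell$. The operator $\Pi A$ has norm $|I|^{1/2}$ and annihilates the vacuum of $I$. For any vector $\chi$ we therefore have
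\begin{equation}
\|X\chi\|\le|I|^{1/2}\|(1-\Pi)\chi\|+q\|\Pi n\chi\|\le\sqrt\ell\,\|Q\chi\| .
\end{equation}
Let $Y^2\le p$ be the mean of $\|Qy\Psi\|^2$ over the times with $w=1$.

In the first line of Eq.~(\ref{transport}) we may replace $\Pi S$ by $\Pi S-1$, because $\int(u-q)=0$. We have $\|(\Pi S-1)\Psi\|^2\le\langle1-\Pi\rangle+4p\lesssim p\ell$. The integral of this line is thus $\lesssim\theta\sqrt{p\ell K}$ in modulus. The second line is at most $uK\sqrt\ell$. The expectation value in the third line equals
\begin{multline}
\Delta-\Omega\langle Q^2\rangle+(1-\kappa)\langle Q^2y\rangle+\eta\langle y^\dagger Xy\rangle\\
-\Omega\kappa\langle Xy\rangle-\Omega\kappa^*\langle y^\dagger X\rangle-\Omega^2\langle X\rangle .
\end{multline}
Up to constants, the six terms after $\Delta$ are bounded by $\Omega p\ell$, $\delta\sqrt{p\ell}\,Y$, $\delta\sqrt{p\ell}\,Y$, $\Omega\sqrt\ell\,Y$, $\Omega p\ell$ and $\Omega^2\ell\sqrt p$. Using $\delta\sqrt p\le\Omega\le4\sqrt p$, we obtain for both regions
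\begin{equation}\label{key}
|\Delta|\lesssim\Omega\big(p\ell+\sqrt\ell\,Y\big)+K\sqrt\ell+\theta\sqrt{pK/\ell}.
\end{equation}
If $p\ell\le1/4$, the bounds $Y\le\sqrt p$ and $K\le6\Omega\sqrt p$ reduce this to
\begin{equation}\label{crude}
|\Delta|\le C_1\Big[\Omega\sqrt{p\ell}+\theta\,\Omega^{1/2}p^{3/4}\ell^{-1/2}\Big],
\end{equation}
where $C_1$ depends only on $\Lambda$.

\subsection{Circulating power}

We first prove the upper bound in (i). We know that $p\le1$ and $p\lesssim p_{\rm FP}$. If $p\tau<2$, then $p\le3/(1+\tau)$. If $p\tau\ge2$, Eqs.~(\ref{TG}) and (\ref{basic}) give $p^3\lesssim\Omega\sqrt p+\Omega^2$. Together with $p\le1$, this implies $p\lesssim\Omega^{2/5}$.

For the lower bound, fix $\nu\in(0,1/4]$ with $C_1\sqrt\nu\le1/2$, and note that $\Omega\le|\Delta|+|1-\kappa|\sqrt p$. There are three cases.

If $p>\nu/4$, then $p\gtrsim1$.

If $p(1+\tau)\le\nu$, Eq.~(\ref{crude}) for the whole cavity gives $|\Delta|\le\Omega/2$, and hence $p\ge p_{\rm FP}/4$.

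Otherwise, $\ell=\nu/4p$ satisfies $1\le\ell<(1+\tau)/4$. This forces $\tau>3$ and $\ell\le\tau/2$, so we can use a window of this length. Equation (\ref{crude}) gives
\begin{equation}
\Omega\lesssim|1-\kappa|\sqrt p+\Omega^{1/2}p^{5/4}.
\end{equation}
Thus $p\gtrsim p_{\rm FP}$ or $p\gtrsim\Omega^{2/5}$. In this case we also have $p>\nu/(1+\tau)$, which completes the proof of (i).

For (ii), we use a window with $\ell=\delta^{-1/2}$ if $\tau\ge2\delta^{-1/2}$, and the whole cavity otherwise. In both cases $\ell\lesssim1/p_s$, so that $p\ell\lesssim x$. For the window, $\delta\sqrt p\le\Omega$ shows that the second term in Eq.~(\ref{crude}) is at most the first. For small $x$ we thus have
\begin{equation}
|m/m_{\rm FP}-1|=|\Delta|/\Omega\lesssim\sqrt x .
\end{equation}
Equation (\ref{var}) then gives $V\lesssim\sqrt x\,p_{\rm FP}$, and the estimate for $p=|m|^2+V$ follows. For $x$ of order one, these estimates already follow from $|m|^2\le p\le\Lambda^2p_{\rm FP}$. For $x\ge1$, we insert $\Omega^2\asymp\delta^2p_{\rm FP}$ in (i) and find $p/p_{\rm FP}\lesssim x^{-1}+x^{-4/5}$. This proves (ii).

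\subsection{Transmitted power}

By Eq.~(\ref{Texact}), statement (iii) and the second inequality in Eq.~(\ref{anti}) follow from
\begin{equation}\label{Klaw}
K\asymp p^2(p+\sqrt\delta).
\end{equation}
We take $C_0\ge2$, so that $p_s\asymp\sqrt\delta$.

Suppose first that $x\le x_0$, where $x_0$ is a sufficiently small constant. By (ii), $|m|^2\asymp p\asymp x\sqrt\delta$ and $\Omega\asymp\delta\sqrt p$. We need a better bound on $Y$. While a window crosses the mirror, $q=0$ and $Q^2$ is at most the photon number in $I$. On the vector $y\Psi$, the field in $I$ acts as $c$ before the mirror and as $\kappa c+\Omega$ after it. Equation (\ref{excl}) therefore gives
\begin{equation}
Y^2\le\frac2\ell\langle N(N-1)\rangle+2\Omega^2p\ell\lesssim K\ell^2+\Omega^2p\ell .
\end{equation}
For $1\le\ell\le\delta^{-1/2}$, Eq.~(\ref{key}) becomes
\begin{equation}\label{fine}
|\Delta|\lesssim\delta p^{3/2}\ell+K\sqrt\ell+\sqrt{pK/\ell}.
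\end{equation}
Since $|\Delta|\lesssim\sqrt p$, Eq.~(\ref{var}) gives
\begin{equation}\label{KV}
K+\delta V\lesssim\sqrt p\,|\Delta| .
\end{equation}
Combining the last two inequalities at $\ell=\delta^{-1/2}$, we find
\begin{equation}
K\lesssim p^2\sqrt\delta+K\sqrt x+\big(p^2\sqrt\delta\,K\big)^{1/2}.
\end{equation}
For small $x_0$, this implies $K\lesssim p^2\sqrt\delta$.

For the reverse bound, let $A$ be the integral of $c$ over an interval of length $\ell=\delta^{-1/2}$, and put $\tilde A=A-m\ell$. Then $\|\tilde A\Psi\|^2\le\ell^2V$, and $\|\tilde A^\dagger\Psi\|^2\le\ell+\ell^2V\lesssim\ell$. By Eq.~(\ref{excl}), $\|A^2\Psi\|^2\le\ell^2\langle N(N-1)\rangle\lesssim K\ell^5$. The identity $m^2\ell^2=\langle A^2\rangle-\langle\tilde A^2\rangle$ now yields $p\ell^2\lesssim\ell^{5/2}\sqrt K+\ell^{3/2}\sqrt V$, that is,
\begin{equation}
p^2\sqrt\delta\lesssim K+\delta V .
\end{equation}
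With Eq.~(\ref{KV}), this gives $|\Delta|\gtrsim p^{3/2}\sqrt\delta$.

We apply Eq.~(\ref{fine}) once more, with $\ell=c_1\delta^{-1/2}$. Its first two terms are $\lesssim(c_1+\sqrt{c_1x})\,p^{3/2}\sqrt\delta$. For a small enough constant $c_1$ they account for at most half of $|\Delta|$, and the third term gives $K\gtrsim p^2\sqrt\delta$. This choice of $\ell$ is allowed unless $\delta>c_1^2$. In that case Eq.~(\ref{triv}) gives $K\ge|\Delta|^2/4p\gtrsim p^2\delta\gtrsim p^2\sqrt\delta$. Since $p\lesssim\sqrt\delta$, Eq.~(\ref{Klaw}) holds for $x\le x_0$.

Finally, suppose that $x\ge x_0$ and $\Omega\le1$. Then $\Omega\gtrsim\delta^{5/4}$, and (i) gives $p\asymp\Omega^{2/5}\gtrsim\sqrt\delta$, with constants that do not depend on $C_0$. We choose $C_0$ large enough that $p\tau\ge2$. Equation (\ref{TG}) then gives $K\gtrsim p^3$, while Eq.~(\ref{basic}) gives $K\lesssim\Omega^{6/5}\asymp p^3$. This proves Eq.~(\ref{Klaw}). In this regime $(1-2\epsilon)^2\le\delta^2\lesssim p^2$, so Eq.~(\ref{power}) follows as well.

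\end{document}
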